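\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathcal A}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ot}{\otimes}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\tet}{{\boxtimes}}
\newcommand{\htet}{{\widehat\boxtimes}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The Benkart--Terwilliger presentation]{A Short Proof of the Benkart--Terwilliger Presentation of the Centrally Extended Three-point $\sltwo$ Loop Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=\sltwo\ot\F[t,t^{-1},(t-1)^{-1}]$, with $\F$ a field of characteristic $0$. Benkart and Terwilliger found an $A_4$-symmetric presentation of the universal central extension of $L$. We prove their theorem by showing that their relations can be satisfied, in exactly one way, in every central extension of the tetrahedron algebra. This takes three short calculations: one for a face, one for a vertex, and one for a pair of opposite edges. No prior knowledge of the central extensions of $L$ is used.
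\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\F$ of characteristic $0$ and an indeterminate $t$, and put
\[
\A=\F[t,t^{-1},(t-1)^{-1}],\qquad L=\sltwo\ot\A .
\]
Under the bracket $[x\ot a,y\ot b]=[x,y]\ot ab$, the space $L$ is the \emph{three-point $\sltwo$ loop algebra}.

If $\phi:\mathcal K\to\mathcal L$ is a surjection of Lie algebras with central kernel, we call $(\mathcal K,\phi)$ a \emph{central extension} of $\mathcal L$. Homomorphisms between central extensions are required to commute with the maps to $\mathcal L$. A central extension is \emph{universal} if it has exactly one homomorphism to each central extension of $\mathcal L$.

Benkart and Terwilliger \cite{BT} presented the universal central extension of $L$ by generators and relations, and the purpose of this note is to give a simpler proof of their theorem. The presentation is built on the following algebra, which Hartwig and Terwilliger \cite{HT} had shown to be isomorphic to $L$. We think of $\I=\{0,1,2,3\}$ as the vertex set of a tetrahedron.

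\begin{definition}[\cite{HT}]
The \emph{tetrahedron algebra} $\tet$ is the Lie algebra over $\F$ with a generator $x_{i,j}$ for each ordered pair of distinct vertices, subject to
\begin{align}
x_{i,j}+x_{j,i}&=0,\label{eq:skew}\\
[x_{i,j},x_{j,k}]&=2x_{i,j}+2x_{j,k},\label{eq:adj}\\
(\ad x_{i,j})^3x_{k,\ell}&=4[x_{i,j},x_{k,\ell}]\label{eq:dg}
\end{align}
whenever $\{i,j,k,\ell\}=\I$.
\end{definition}

The theorem of \cite{BT} gives a commutative diagram
\begin{equation}\label{eq:cd}
\begin{CD}
\htet @>\pi>> \tet\\
@V\widehat\sigma VV @VV\sigma V\\
\widehat L @>\pi>> L
\end{CD}
\end{equation}
whose rows are universal central extensions and whose columns are explicit isomorphisms. Here $\sigma$ is the map of \cite{HT}, and $\htet$ arises from $\tet$ by inserting central terms into the relations.

Apart from $\sigma$, the proof in \cite{BT} has two ingredients. The first is a determination of the universal central extension $\widehat L$, which rests on theorems of Kassel \cite{K}, Bremner \cite{Br}, and Allison, Benkart and Gao \cite{ABG}. The second is a table of fifteen elements of $\widehat L$, for which the reader is left to verify the relations of $\htet$. Later, Elduque \cite{E} shortened the proof that $\sigma$ is bijective and studied $\htet$ further, and $\widehat L$ was described in other coordinates in \cite{CJ,Sc}.

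Our proof needs neither ingredient. In Section 4 we lift the $x_{i,j}$ to an arbitrary central extension of $\tet$ by a single formula, and we find that the Jacobi identity forces the relations of $\htet$. This is the universal property. In Section 5 we specialize to $\widehat L$: the homomorphism $\widehat\sigma$ exists automatically, the lifting formula produces the table, and the universality of $\widehat L$ comes out as a corollary. Proving universality by lifting generators is Steinberg's method \cite{St}, used for Lie algebras by Garland \cite{G} and by Kassel and Loday \cite{KL}. To our knowledge it has not been applied to $\tet$ before.

The proof is complete at the end of Section 5, and the only result it quotes is the isomorphism $\sigma$, which \cite{BT} also assumes. So that nothing need be taken on trust, Section 6 adds a short proof of that result as well.

\section{The map $\sigma:\tet\to L$}

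Let $e,f,h$ be the usual basis of $\sltwo$, so that $[e,f]=h$, $[h,e]=2e$, $[h,f]=-2f$. The \emph{equitable basis} is
\[
X=2e-h,\qquad Y=-2f-h,\qquad Z=h .
\]
It satisfies $[X,Y]=2X+2Y$ and the two cyclic shifts of this equation, so $X\mapsto Y\mapsto Z\mapsto X$ is an automorphism of $\sltwo$. The algebra $\A$ also has an automorphism of order $3$, namely $t\mapsto t'\mapsto t''\mapsto t$, where
\[
t'=1-t^{-1},\qquad t''=(1-t)^{-1}.
\]
A prime will denote either automorphism, and also their tensor product acting on $L$. Define elements $s_{i,j}=-s_{j,i}$ of $L$ by
\begin{align*}
s_{1,2}&=X\ot1, & s_{0,3}&=Y\ot t+Z\ot(t-1),\\
s_{2,3}&=Y\ot1, & s_{0,1}&=Z\ot t'+X\ot(t'-1),\\
s_{3,1}&=Z\ot1, & s_{0,2}&=X\ot t''+Y\ot(t''-1).
\end{align*}
The prime permutes them, acting on subscripts as the cycle $(123)$.

\begin{proposition}[{\cite[Thm.~11.5]{HT}}]\label{prop:ht}
The assignment $x_{i,j}\mapsto s_{i,j}$ extends to a Lie algebra isomorphism $\sigma:\tet\to L$.
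\end{proposition}

\section{The central extension $\htet$}

Suppose $\{i,j,k,\ell\}=\I$. Call $(i,j,k)$ \emph{even} if the permutation taking $0,1,2,3$ to $i,j,k,\ell$ is even. Rotating a triple preserves its parity, and reversing it changes its parity. Each pair $(i,j)$ of distinct vertices begins exactly one even triple.

Let $P(\I)$ consist of the three partitions of $\I$ into two pairs, and write $p(i,j)$ for the one that contains $\{i,j\}$.

\begin{definition}[\cite{BT}]\label{def:hat}
The Lie algebra $\htet$ has generators $X_{i,j}$ (for distinct $i,j\in\I$) and $C_p$ (for $p\in P(\I)$). Its relations are:
\begin{itemize}
\item[(i)] every $C_p$ is central;
\item[(ii)] $\sum_{p}C_p=0$;
\item[(iii)] $X_{i,j}+X_{j,i}=C_{p(i,j)}$;
\item[(iv)] $[X_{i,j},X_{j,k}]=2X_{i,j}+2X_{j,k}$ if $(i,j,k)$ is even;
\item[(v)] $(\ad X_{i,j})^3X_{k,\ell}=4[X_{i,j},X_{k,\ell}]$ if $\{i,j,k,\ell\}=\I$.
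\end{itemize}
We write $\mathcal C$ for the span of the $C_p$. By (ii), $\dim\mathcal C\le2$.
\end{definition}

\begin{lemma}\label{lem:ce}
Sending $X_{i,j}\mapsto x_{i,j}$ and $C_p\mapsto0$ defines a central extension $\pi:\htet\to\tet$ with kernel $\mathcal C$.
\end{lemma}

\begin{proof}
The space $\mathcal C$ is a central ideal, and we get a presentation of $\htet/\mathcal C$ by setting each $C_p$ to $0$. What remains is \eqref{eq:skew}, \eqref{eq:dg}, and \eqref{eq:adj} for even triples. Given \eqref{eq:skew}, the relations \eqref{eq:adj} for $(i,j,k)$ and for $(k,j,i)$ are equivalent, and one of these triples is even. So this is a presentation of $\tet$.
\end{proof}

\section{The universal property of $\htet$}

Let $(\mathcal K,\phi)$ be any central extension of $\tet$. For $u,v\in\mathcal K$, write $u\equiv v$ if $\phi(u)=\phi(v)$. In that case $u-v$ is central, so $\ad u=\ad v$.

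\begin{lemma}[Faces]\label{lem:face}
There is exactly one choice of preimages $\xi_{i,j}\in\mathcal K$ of the $x_{i,j}$ such that
\begin{equation}\label{eq:face}
[\xi_{i,j},\xi_{j,k}]=2\xi_{i,j}+2\xi_{j,k}\qquad\text{for all even }(i,j,k).
\end{equation}
If $(i,j,k)$ is even and $u,v,w$ are any preimages of $x_{i,j},x_{j,k},x_{k,i}$, then
\begin{equation}\label{eq:lift}
4\xi_{i,j}=[u,v]-[v,w]+[w,u].
\end{equation}
\end{lemma}

\begin{proof}
The right side of \eqref{eq:lift} does not depend on the preimages chosen, and it is $\equiv4u$ by \eqref{eq:adj}. Hence \eqref{eq:lift} defines a preimage $\xi_{i,j}$ of $x_{i,j}$. Rotating the triple gives $4\xi_{j,k}=[v,w]-[w,u]+[u,v]$, and so
\[
2\xi_{i,j}+2\xi_{j,k}=[u,v]=[\xi_{i,j},\xi_{j,k}].
\]
For uniqueness, take $u,v,w$ from any family of preimages satisfying \eqref{eq:face}. The right side of \eqref{eq:lift} is then exactly $4u$, so $u=\xi_{i,j}$.
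\end{proof}

Put $c_{i,j}=\xi_{i,j}+\xi_{j,i}$. By \eqref{eq:skew} these elements lie in $\ker\phi$, so they are central.

\begin{lemma}[Vertices]\label{lem:vertex}
If $\{i,j,k,\ell\}=\I$, then
\[
c_{i,j}+c_{i,k}+c_{i,\ell}=0\qquad\text{and}\qquad c_{i,j}=c_{k,\ell}.
\]
\end{lemma}

\begin{proof}
Call the first sum $\gamma_i$. To compute it we may assume that $(j,i,k)$ is even; then so are $(k,i,\ell)$ and $(\ell,i,j)$. With $u=\xi_{i,j}$, $v=\xi_{i,k}$, $w=\xi_{i,\ell}$, equation \eqref{eq:face} for these three triples reads
\[
[u,v]=2(u-v-c_{i,j}),\quad [v,w]=2(v-w-c_{i,k}),\quad [w,u]=2(w-u-c_{i,\ell}).
\]
The Jacobi identity for $u,v,w$ therefore gives
\begin{align*}
0&=2[u-v,w]+2[v-w,u]+2[w-u,v]\\
&=-4\bigl([u,v]+[v,w]+[w,u]\bigr)=8\gamma_i .
\end{align*}
This holds at every vertex, so $2c_{i,j}-2c_{k,\ell}=\gamma_i+\gamma_j-\gamma_k-\gamma_\ell=0$.
\end{proof}

\begin{lemma}[Opposite edges]\label{lem:edge}
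If $\{i,j,k,\ell\}=\I$, then
\[
(\ad\xi_{i,j})^3\xi_{k,\ell}=4[\xi_{i,j},\xi_{k,\ell}].
\]
\end{lemma}

\begin{proof}
Put $D=\ad\xi_{i,j}$, $E=\ad(\xi_{i,j}+\xi_{j,k})$ and $y=\xi_{k,\ell}$. The element $z=(D-2)D(D+2)y$ is central by \eqref{eq:dg}, and we must show that it vanishes. From \eqref{eq:adj} we have
\[
DE=E(D+2),\qquad (D-2)\xi_{j,k}\equiv2\xi_{i,j},\qquad Ey\equiv(D+2)y+2\xi_{j,k}.
\]
The operator $D(D-2)$ kills $\ker\phi$, and by the second formula it kills $\xi_{j,k}$. Applying it to the third formula and using the first, we obtain
\[
z=D(D-2)Ey=E(D+2)Dy .
\]
Hence $(D-4)z=E(D-2)(D+2)Dy=Ez$. But $Dz=Ez=0$ because $z$ is central, so $4z=0$.
\end{proof}

\begin{theorem}[{\cite[Cor.~5.4]{BT}}]\label{thm:univ}
The pair $(\htet,\pi)$ is a universal central extension of $\tet$. Its homomorphism to $(\mathcal K,\phi)$ is given by
\[
X_{i,j}\mapsto\xi_{i,j},\qquad C_{p(i,j)}\mapsto c_{i,j}.
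\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:vertex}, the assignment is well defined and respects (i)--(iii) of Definition \ref{def:hat}. By Lemmas \ref{lem:face} and \ref{lem:edge}, it respects (iv) and (v). It therefore extends to a homomorphism, whose composite with $\phi$ is $\pi$. Any such homomorphism sends the $X_{i,j}$ to preimages satisfying \eqref{eq:face}, that is, to the $\xi_{i,j}$. Since the $X_{i,j}$ generate $\htet$, it is unique.
\end{proof}

\section{The isomorphism $\widehat\sigma:\htet\to\widehat L$}

By Theorem \ref{thm:univ} and Proposition \ref{prop:ht}, Definition \ref{def:hat} is a presentation of the universal central extension of $L$. It remains to match it with the concrete model used in \cite{BT}. We recall that model in Kassel's form \cite{K}, without assuming that it is universal.

Let $C=\A\,dt/d\A$ be the space of differentials modulo exact ones. By partial fractions, the classes of $dt/t$ and $dt/(t-1)$ are a basis of $C$. Thus the classes
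\[
\cc=\frac{dt}{t},\qquad
\cc'=\frac{dt'}{t'}=\frac{dt}{t-1}-\frac{dt}{t},\qquad
\cc''=\frac{dt''}{t''}=-\frac{dt}{t-1}
\]
span $C$ and have sum $0$. Write $\langle a,b\rangle$ for the class of $b\,da$, and $(\,\cdot\mid\cdot\,)$ for the Killing form of $\sltwo$, so that $(e\mid f)=4$. Let $\widehat L=L\oplus C$, with $C$ central and
\[
[x\ot a,y\ot b]=[x,y]\ot ab+(x\mid y)\langle a,b\rangle .
\]
This is a Lie bracket, because the Killing form is symmetric and invariant, and the differentials
\[
b\,da+a\,db=d(ab),\qquad c\,d(ab)+a\,d(bc)+b\,d(ca)=2\,d(abc)
\]
are exact. The projection $\pi:\widehat L\to L$ is a central extension, and the prime extends to an automorphism of $\widehat L$ with $\cc\mapsto\cc'\mapsto\cc''$. For $a\in\A$ and $m,n\ge1$ we have
\[
\langle1,a\rangle=0,\qquad \langle t^m,t^n\rangle=0,\qquad
\langle t^m,(t')^n\rangle=(-1)^m m\binom nm\cc ,
\]
the last by reading off the coefficient of $t^{-1}$ in $mt^{m-1}(1-t^{-1})^n$. Together with skew-symmetry and the prime, these formulas give the table in \cite[Sec.~4]{BT}. So our $\widehat L$ is the algebra considered there.

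\begin{theorem}[{\cite[Lem.~5.1, Thm.~5.3]{BT}}]\label{thm:main}
There is a Lie algebra isomorphism $\widehat\sigma:\htet\to\widehat L$ which makes \eqref{eq:cd} commute and has the values
\[
\begin{array}{c|ccc}
(i,j,k)&\widehat\sigma(X_{i,j})&\widehat\sigma(X_{j,k})&\widehat\sigma(X_{k,i})\\ \hline
(1,3,2)&s_{1,3}&s_{3,2}&s_{2,1}\\
(0,3,1)&s_{0,3}+4\cc&s_{3,1}-4\cc&s_{1,0}+4\cc\\
(0,1,2)&s_{0,1}+4\cc'&s_{1,2}-4\cc'&s_{2,0}+4\cc'\\
(0,2,3)&s_{0,2}+4\cc''&s_{2,3}-4\cc''&s_{3,0}+4\cc''
\end{array}
\]
and
\[
\widehat\sigma(C_{p(1,3)})=-4\cc,\qquad
\widehat\sigma(C_{p(1,2)})=-4\cc',\qquad
\widehat\sigma(C_{p(2,3)})=-4\cc''.
\]
\end{theorem}

\begin{proof}
Theorem \ref{thm:univ}, applied to $(\widehat L,\sigma^{-1}\circ\pi)$, gives a homomorphism $\widehat\sigma$ making \eqref{eq:cd} commute. The $L$-component of $\widehat\sigma(X_{i,j})$ is thus $s_{i,j}$. The four listed triples are even, so we can find the $C$-components from \eqref{eq:lift}, using the $s_{i,j}$ as preimages.

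A bracket with an element of $\sltwo\ot1$ has $C$-component $0$. This gives the first row. For the second row it leaves only the bracket
\[
[s_{1,0},s_{0,3}]=[X\ot1-2e\ot t',\,-Z\ot1-2f\ot t],
\]
whose $C$-component is $4(e\mid f)\langle t',t\rangle=16\cc$. It enters \eqref{eq:lift} for the pairs $(0,3)$, $(3,1)$, $(1,0)$ with signs $+,-,+$, as required. The prime carries this calculation to the last two rows. The images of the $C_p$ follow from Definition \ref{def:hat}(iii).

Now $\widehat\sigma$ maps $\mathcal C$ onto $C$, and it does so bijectively because $\dim\mathcal C\le2=\dim C$. By Lemma \ref{lem:ce}, the induced map $\htet/\mathcal C\to\widehat L/C$ is the isomorphism $\sigma$. Hence $\widehat\sigma$ is bijective.
\end{proof}

Combining Theorems \ref{thm:univ} and \ref{thm:main}, we recover the result from which the proof in \cite{BT} starts.

\begin{corollary}[\cite{K,Br}]
The central extension $(\widehat L,\pi)$ of $L$ is universal.
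\end{corollary}

\section{The map $\sigma$ revisited}

Here we prove Proposition \ref{prop:ht}, using nothing from Sections 3--5. A reader content to quote \cite{HT} may skip this section.

As in \cite{HT,E}, we split the algebra along the three pairs of opposite edges. We do so in the associated graded algebra, where a count of dimensions suffices. The four vectors in Lemma \ref{lem:hom} are the two-dimensional case of Hartwig's four flags \cite{H}; compare \cite[Secs.~3 and 5]{IT}. Lemma \ref{lem:serre} is known: it follows from the Gabber--Kac theorem \cite{GK} for $A_1^{(1)}$, and it is the graded form of the derivation of the Onsager algebra from the Dolan--Grady relations \cite{D}. We prove it directly.

\begin{lemma}\label{lem:hom}
The $s_{i,j}$ satisfy \eqref{eq:skew}--\eqref{eq:dg}, so the homomorphism $\sigma$ exists.
\end{lemma}

\begin{proof}
View $L$ as the traceless $2\times2$ matrices over $\A$. Then $s_{1,2}$, $s_{2,3}$, $s_{3,1}$, $s_{0,3}$, $s_{0,1}$, $s_{0,2}$ are, in order,
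\[
\left(\begin{smallmatrix}-1&2\\0&1\end{smallmatrix}\right),\
\left(\begin{smallmatrix}-1&0\\-2&1\end{smallmatrix}\right),\
\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right),\
\left(\begin{smallmatrix}-1&0\\-2t&1\end{smallmatrix}\right),\
\left(\begin{smallmatrix}1&-2/t\\0&-1\end{smallmatrix}\right),\
\tfrac1{t-1}\left(\begin{smallmatrix}t+1&-2\\2t&-t-1\end{smallmatrix}\right).
\]
Any two of the column vectors $v_0=\binom1t$, $v_1=\binom10$, $v_2=\binom11$, $v_3=\binom01$ form a basis of $\A^2$, and by inspection
\[
s_{i,j}v_i=-v_i,\qquad s_{i,j}v_j=v_j .
\]
Let $r=s_{i,j}$ and $s=s_{j,k}$. Since $r^2=1$, we have $(\ad r)^3=4\ad r$, which gives \eqref{eq:dg}. Both $r+1$ and $s-1$ have image in $\A v_j$, so $(s+1)(r+1)=0=(r-1)(s-1)$. Subtracting gives $[r,s]=2r+2s$, which is \eqref{eq:adj}. Relation \eqref{eq:skew} holds by definition.
\end{proof}

\begin{lemma}\label{lem:serre}
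Let $a,b$ be elements of a Lie algebra over $\F$ with $(\ad a)^3b=(\ad b)^3a=0$. The Lie monomials of length $d$ in $a,b$ span a space of dimension at most $2$ if $d$ is odd, and at most $1$ if $d$ is even.
\end{lemma}

\begin{proof}
Put $a_0=a$, $b_0=b$, and
\[
g_n=[a_0,b_n],\qquad a_{n+1}=[g_0,a_n],\qquad b_{n+1}=-[g_0,b_n].
\]
We claim that for all $n\ge0$,
\begin{equation}\label{eq:claim}
[a_i,a_j]=[b_i,b_j]=0,\qquad [a_i,b_j]=g_n\qquad(i+j=n).
\end{equation}
Granting this, repeated bracketing with $a$ and $b$ shows that $a_n,b_n$ span in length $2n+1$ and that $g_n$ spans in length $2n+2$.

The claim is clear for $n=0$. Let $n\ge1$ and assume it for smaller values. If $i+j<n$, then $a_j$ commutes with $a_0$, so
\[
[g_i,a_j]=[[a_0,b_i],a_j]=[[a_j,b_i],a_0]=[g_{i+j},a_0].
\]
Likewise $[g_i,b_j]=[[a_i,b_0],b_j]=[g_{i+j},b_0]$. These brackets depend only on $i+j$, and therefore
\[
[g_i,a_j]=a_{i+j+1},\qquad [g_i,b_j]=-b_{i+j+1}\qquad(i+j<n).
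\]

Let $u_i=[a_i,a_{n-i}]$. Applying $\ad g_0$ to $[a_i,a_{n-1-i}]=0$ gives $u_{i+1}=-u_i$ for $0\le i<n$. If $n=1$, then $u_0=-(\ad a)^3b=0$. If $n\ge2$, applying $\ad g_1$ to $[a_0,a_{n-2}]=0$ gives $0=u_2+u_0=2u_0$. In both cases every $u_i$ is $0$. The same argument gives $[b_i,b_{n-i}]=0$.

Let $w_i=[a_i,b_{n-i}]$ and $z=[g_0,g_{n-1}]$. Applying $\ad g_0$ to $[a_i,b_{n-1-i}]=g_{n-1}$ gives $w_{i+1}-w_i=z$ for $0\le i<n$. Applying $\ad g_{n-1}$ to $[a_0,b_0]=g_0$ gives $w_n-w_0=-z$. Thus $(n+1)z=0$, so $z=0$ and every $w_i$ equals $w_0=g_n$. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ht}]
Let $B_d\subseteq\tet$ be the span of the Lie monomials of length at most $d$ in the generators, with $B_0=0$. The graded Lie algebra $\bigoplus_{d\ge1}B_d/B_{d-1}$ is generated by six elements of degree $1$, one for each edge. By \eqref{eq:adj}, those for adjacent edges commute. By \eqref{eq:dg}, those for opposite edges satisfy the hypothesis of Lemma \ref{lem:serre}. The graded algebra is therefore the sum of three mutually commuting subalgebras to which that lemma applies, and
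\begin{equation}\label{eq:upper}
\dim B_{2n+1}\le3\bigl(2(n+1)+n\bigr)=9n+6 .
\end{equation}

Put $V_d=\sigma(B_d)$. The space $V_1$ contains $\sltwo\ot1$ and $f\ot t$. If $f\ot t^n\in V_{2n-1}$, then bracketing with $e\ot1$ gives $h\ot t^n\in V_{2n}$. Bracketing this with $e\ot1$ and with $f\ot t$ gives $e\ot t^n,\,f\ot t^{n+1}\in V_{2n+1}$. By induction, $V_{2n+1}$ contains $\sltwo\ot t^m$ for $0\le m\le n$, as well as $f\ot t^{n+1}$. It is also stable under the prime. By partial fractions, $1$ and the positive powers of $t,t',t''$ form a basis of $\A$. It follows that $\sigma$ is surjective and that
\[
\dim V_{2n+1}\ge3+3(3n+1)=9n+6 .
\]
Comparing with \eqref{eq:upper}, we see that $\sigma$ is injective on every $B_{2n+1}$, and hence on $\tet$.
\end{proof}

\section{Concluding remarks}

Lemma \ref{lem:face} accounts for the $A_4$-symmetry of the presentation. The even triples divide the twelve directed edges into four oriented triangles, each triangle has a unique lift, and $A_4$ is the group preserving these orientations. Since $A_4$ permutes the directed edges simply transitively, the $X_{i,j}$ can also be indexed by its elements. This relabelling gives the form of the presentation in \cite[Thm.~6.1]{BT}.

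Sections 3 and 4 make no use of $L$, and they divide only by powers of $2$. Theorem \ref{thm:univ} therefore holds over every field of characteristic different from $2$. Characteristic $0$ is needed only for the comparison with the loop algebra, namely for the basis of $C$ in Section 5 and for the division by $n+1$ in Lemma \ref{lem:serre}.

\end{document}
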